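\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Liouville theorems for equations degenerating on nodal sets]{Liouville theorems and H\"older estimates\\ for equations degenerating on nodal sets\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions to
\[
\dv(|u|^aA\nabla w)=0\quad\text{in }B_1\subset\R^n,\qquad\text{where}\quad \dv(A\nabla u)=0,\quad a>1,
\]
which are continuous across the regular part of the nodal set of $u$. Their behaviour at singular zeros was known only for $a=2$, when $w$ is a ratio of two solutions, and for $n=2$.

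If $u$ is a homogeneous harmonic polynomial in any dimension, we prove that for all but countably many $a$ every such solution is real analytic, and is a polynomial if it is entire with polynomial growth. For quadratic polynomials there is no exceptional $a$. For Lipschitz coefficients and every $a>1$ we obtain H\"older estimates which are uniform under a bound on the Almgren frequency. Every H\"older exponent below one is reached at zeros of order two and, for all but countably many $a$, at zeros of every order.
\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be a nontrivial solution to the uniformly elliptic equation
\begin{equation}\label{equ}
\dv(A\nabla u)=0\qquad\text{in }B_1\subset\R^n,
\end{equation}
with Lipschitz coefficients. Its nodal set $Z(u)$ consists of a regular part $R(u)$, where $\nabla u\neq0$, and a singular part $S(u)$. This paper is about the regularity across $S(u)$ of solutions to
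\begin{equation}\label{eqw}
\dv(|u|^aA\nabla w)=0 .
\end{equation}

For $a=2$ this is the equation of the quotient $w=v/u$, where $v$ solves \eqref{equ} and $Z(u)\subseteq Z(v)$. That case is by now well understood. After the planar work of Mangoubi \cite{Man}, Logunov and Malinnikova \cite{LM1,LM2} showed that quotients of harmonic functions are real analytic. For Lipschitz coefficients, Lin and Lin \cite{LinLin} obtained H\"older continuity with a small exponent. Terracini, Tortone and Vita \cite{TTV2} proved \emph{a priori} bounds for every exponent below one, together with a Liouville theorem. Fioravanti \cite{Fio} gave \emph{a priori} gradient bounds for nodal sets with a product structure. Finally, Vita \cite{Vita} established the full Schauder theory for the quotient. All these arguments rely on the fact that $uw$ solves the non-degenerate equation \eqref{equ}.

The study of \eqref{eqw} for general $a$ was proposed in \cite{TTV1,TTV2,TTV3}. The regular set is treated in \cite{TTV1}, and the functional setting and local boundedness in \cite{TTV2}. In \cite{TTV3} a Liouville theorem and $C^{1,\alpha}$ estimates across $S(u)$ are proved in the plane, where conformal and quasiconformal maps straighten the nodal set. For $n\ge3$ and $a\neq2$ neither of these two mechanisms is available. To our knowledge, not even the continuity of $w$ at singular points was known there.

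Our purpose is to treat every dimension in the superdegenerate range $a>1$.

\subsection{Main results}
We use the classes of \cite{TTV2}. A matrix $A$ belongs to $\mathcal A$ if it is symmetric, $A(0)=\mathbb I$, its eigenvalues lie in $[\lambda,\Lambda]$ and its Lipschitz constant is at most $L$. A function $u$ belongs to $\mathcal S_{N_0}$ if it solves \eqref{equ} for some $A\in\mathcal A$, $u(0)=0$, $\|u\|_{L^2(B_{1/2})}=1$, and its Almgren frequency satisfies $N(0,u,1)\le N_0$. A constant \emph{depends on $\mathcal S_{N_0}$} if it depends on $n,\lambda,\Lambda,L,N_0$.

For $a>1$ the weak formulation of \eqref{eqw} does not couple different nodal domains: for instance, $\operatorname{sign}u$ is a solution. So, as in \cite{TTV3}, some continuity has to be required. By a \emph{continuous solution} we mean a solution of locally finite energy which is continuous across $R(u)$; see Definition \ref{d:sol}. Nothing is assumed at $S(u)$.

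\begin{Theorem}[Uniform-in-$\mathcal S_{N_0}$ H\"older estimates]\label{t:uniform}
Let $n\ge2$ and $a>1$. There exist $\alpha\in(0,1)$ and $C>0$, depending only on $\mathcal S_{N_0}$ and $a$, such that
\begin{equation}\label{e:holder}
\|w\|_{C^{0,\alpha}(B_{1/2})}\le C\|w\|_{L^2(B_1,|u|^a)}
\end{equation}
for every $u\in\mathcal S_{N_0}$ and every continuous solution $w$ to \eqref{eqw} in $B_1$.

If $u$ vanishes at most to second order in $\overline{B_{3/4}}$, then \eqref{e:holder} holds for every $\alpha\in(0,1)$. In this case $C$ depends only on $\mathcal S_{N_0}$, $a$, $\alpha$ and a radius $r_1$ such that $N(x,u,r_1)\le5/2$ for all $x\in\overline{B_{3/4}}$.
\end{Theorem}

At zeros of higher order we reach every $\alpha<1$ after discarding countably many values of $a$.

\begin{Theorem}[Zeros of arbitrary order]\label{t:generic}
Let $n\geq2$ and $u\in\mathcal S_{N_0}$. There is a countable set $E(u)$ such that the following holds for every $a\in(1,\infty)\setminus E(u)$, every $\alpha\in(0,1)$ and every continuous solution $w$ to \eqref{eqw} in $B_1$:
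\begin{equation}\label{e:pointwise}
|w(y)-w(x)|\le C_x|y-x|^\alpha\|w\|_{L^2(B_1,|u|^a)}\qquad\text{for all }x,y\in B_{1/2}.
\end{equation}
The constant $C_x$ is independent of $w$ and $y$, and is locally bounded on each set where the vanishing order of $u$ is constant.

If $n=3$ and $A$ is real analytic, then \eqref{e:holder} holds for every $\alpha\in(0,1)$, with $C=C(A,u,a,\alpha)$, for all $a>1$ outside a set with no accumulation point in $(1,\infty)$.
\end{Theorem}

Both statements rest on a Liouville theorem for the model equation
\begin{equation}\label{eqP}
\dv(|P|^a\nabla w)=0,
\end{equation}
which is the central result of the paper.

\begin{Theorem}[Liouville theorem for general powers]\label{t:liouville}
Let $P$ be a nonconstant homogeneous harmonic polynomial in $\R^n$, $n\ge2$. There is a countable set $E(P)$ such that, for every $a\in(1,\infty)\setminus E(P)$:
\begin{enumerate}
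\item[\rm(i)] a continuous solution to \eqref{eqP} in $\R^n$ with $|w|\le C(1+|x|)^\gamma$, $\gamma\ge0$, is a polynomial of degree at most $\lfloor\gamma\rfloor$;
\item[\rm(ii)] a continuous solution to \eqref{eqP} in $B_R$ is real analytic in $B_R$.
\end{enumerate}
For fixed $\gamma$, the values of $a$ for which {\rm(i)} fails have no accumulation point in $(1,\infty)$. If $\deg P\le2$, or if $P$ depends on two variables only, then $E(P)=\emptyset$.
\end{Theorem}

Some comments are in order.
\begin{enumerate}
\item[(i)] For $a=2$, the two parts of Theorem \ref{t:liouville} follow from \cite{TTV2} and \cite{LM1}, and \eqref{e:holder} is proved for all $\alpha<1$ in \cite{Vita}. For $n=2$, part (i) and \eqref{e:holder} are in \cite{TTV3}.

\item[(ii)] In the plane, on each nodal sector of $P$ taken alone, the homogeneous solutions have integer degree. This is false for $n\ge3$. Take $P=x_1^2+x_2^2-2x_3^2$. Then $x_1\dv(P^a\nabla x_1)=2aP^{a-1}x_1^2$ in the connected cone $\{P>0\}$. Using $x_1$ in the Rayleigh quotient on the sphere, one finds in that cone a homogeneous solution of degree strictly between $0$ and $1$. So Theorem \ref{t:liouville} is not a spectral gap statement for nodal domains. It is a consequence of the matching of traces on $R(P)$.

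\item[(iii)] The idea of the proof is to let $a$ vary. The eigenfunctions of the nodal domains, and their jumps across $R(P)$, are analytic in $a$. Hence, away from a discrete set, an eigenfunction without jump lies in an analytic family of such eigenfunctions, and this family can be followed up to $a=2$. There Murdoch's division lemma forces all its Taylor coefficients in $a-2$ to be polynomials.

\item[(iv)] The results are not complete. We know no example with $E(P)\ne\emptyset$, but we cannot exclude one when $\deg P\ge3$. If $E(P)$ is always empty, then Proposition \ref{p:family} gives \eqref{e:holder} for all $\alpha<1$, uniformly in $\mathcal S_{N_0}$. We do not treat gradient estimates or the range $a\le1$.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{s:class} recalls the properties of $\mathcal S_{N_0}$ that we need. In Section \ref{s:pde} we discuss boundedness and compactness of solutions, and their expansion when the weight is homogeneous. In Section \ref{s:holder} we deduce Theorems \ref{t:uniform} and \ref{t:generic} from Theorem \ref{t:liouville}. The latter is proved in Section \ref{s:liouville}, which does not use Section \ref{s:holder}.

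\section{The compact class $\mathcal S_{N_0}$}\label{s:class}

For $u\in\mathcal S_{N_0}$ and $x\in\overline{B_{3/4}}$ put $D_r(x)=x+rA^{1/2}(x)B_1$. Let $u_{x,r}$ be the function $y\mapsto u(x+rA^{1/2}(x)y)$, divided by its norm in $L^2(B_1)$. It solves an equation of the form \eqref{equ} whose matrix equals $\mathbb I$ at the origin and has Lipschitz constant $O(r)$.

The following facts are standard; see \cite{GL,Han,CNV} and \cite[Sections 2 and 3.1]{TTV2}. The constants $r_0$ and $\overline N_0$ depend only on $\mathcal S_{N_0}$.
\begin{enumerate}
\item[(A)] The generalized frequency $N(x,u,\cdot)$ is nondecreasing on $(0,r_0]$, with values in $[0,\overline N_0]$. It is continuous in $x$, and it tends to the vanishing order of $u$ at $x$ as $r\to0$. The measure $u^2dx$ is doubling, and the mass of $D_r(x)$ is bounded below in terms of $r$, uniformly in the class.
\item[(B)] Let $u_k\in\mathcal S_{N_0}$, $x_k\in\overline{B_{3/4}}$ and $r_k\to0$. Along a subsequence, $(u_k)_{x_k,r_k}$ converges in $C^{1,\beta}_\loc(\R^n)$, for all $\beta<1$, to a nonzero harmonic polynomial $P$ of degree at most $\overline N_0$. Moreover $N(x_k,u_k,tr_k)\to N(0,P,t)$ for $t>0$. If $N(0,P,\cdot)$ is constant on an interval, then $P$ is homogeneous of that degree.
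\item[(C)] If $u$ vanishes to order $m$ at $x$, there is a nonzero homogeneous polynomial $\widehat P_x$ of degree $m$ with $|u(y)-\widehat P_x(y-x)|\le C|y-x|^{m+1/2}$, where $C$ does not depend on $x$.
\end{enumerate}
We write $P_x=\lim_{r\to0}u_{x,r}$, a homogeneous harmonic polynomial. Comparing the expansions (C) at two points $x,x'$ of the same order, on a ball of radius $|x-x'|^{1/2}$, shows that $\widehat P_x$ is continuous along the set of such points. Consequently,
\begin{equation}\label{e:stratum}
u_{x_k,r_k}\to P_x\quad\text{if }x_k\to x,\ r_k\to0,\text{ and $u$ has the same vanishing order at $x_k$ and $x$.}
\end{equation}

\section{Elliptic equations degenerating on nodal sets}\label{s:pde}

From now on $a>1$, and $d\mu=|u|^adx$ for the function $u$ under consideration.

\subsection{The notion of solution and local boundedness}

\begin{Definition}\label{d:sol}
An \emph{energy solution} to \eqref{eqw} in an open set $\Omega$ is a weak solution $w\in H^1_\loc(\Omega\setminus Z(u))$ in $\Omega\setminus Z(u)$ such that $w,\nabla w\in L^2_\loc(\Omega,\mu)$. It is a \emph{continuous solution} if it extends continuously to $\Omega\setminus S(u)$.
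\end{Definition}

Testing \eqref{equ} with a truncation of $u$ gives $\int_{K\cap\{|u|<\eps\}}|\nabla u|^2\le C_K\eps$ on compact sets $K$. So cutting off $\{|u|<\eps\}$ costs energy $O(\eps^{a-1})$. It follows, by truncation, that functions supported away from $Z(u)$ are dense among compactly supported functions of finite energy. Hence all of the latter are admissible test functions, and energy solutions are the solutions of \cite{TTV2}.

The next lemma is the local bound of \cite[Section 3.4]{TTV2}. We recall the argument to record its uniformity.

\begin{Lemma}\label{l:bound}
Let $U$ be one of the functions $u_{x,r}$, $r\le r_0$, or a nonzero harmonic polynomial of degree at most $d$. Let $w$ be an energy solution for the weight $|U|^a$ in $B_\rho$, $\rho\le1$. Then, for $0<\tau<1$,
\[
\|w\|_{L^\infty(B_{\tau\rho})}\le C\Big(\fint_{B_\rho}w^2\,d\mu\Big)^{1/2},
\]
where $C$ depends only on $a$, $\tau$, and $\mathcal S_{N_0}$ or $(n,d)$ respectively.
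\end{Lemma}

\begin{proof}
Rescale so that $\rho=1$ and $\|U\|_{L^2(B_1)}=1$. By doubling, $U^2$ is a Muckenhoupt weight with uniform constants \cite{GL}. So $|U|\le C$ in $B_1$, and $\int_{B_1}|U|^{-\eps}\le C$ for a uniform $\eps>0$.

Let $\zeta$ be compactly supported in $B_1\setminus Z(U)$. Testing the equation of $U$ with $|U|^{a-2}U\zeta^2$ gives
\[
\int|U|^{a-2}|\nabla U|^2\zeta^2\le C\int|U|^a|\nabla\zeta|^2 .
\]
Hence $\||U|^{a/2}\zeta\|_{L^q}\le C\|\nabla\zeta\|_{L^2(\mu)}$ for some $q>2$. By H\"older's inequality, $\|\zeta\|_{L^s(\mu)}\le C\|\nabla\zeta\|_{L^2(\mu)}$ for a uniform $s>2$. Moser's iteration concludes the proof.
\end{proof}

Together with the Caccioppoli inequality, the lemma shows that, for a fixed weight, \emph{continuous solutions form a closed subspace of $L^2_\loc(\mu)$}.

\subsection{The regular set and compactness}
We use the following result of \cite[Theorem 1.1]{TTV1}. Suppose that $A\in C^{k,\beta}$, $u\in C^{k+1,\beta}$ and $|\nabla u|\ge c>0$ near a point of $Z(u)$. Then energy solutions are $C^{k+1,\beta}$ up to $Z(u)$ from each side, with local estimates depending only on these data, the ellipticity and $a$.

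Let $P$ be a harmonic polynomial. Near a point of $R(P)$ take coordinates $(t,\theta)$, where $t=P$ and $\theta\in\R^{n-1}$ is constant along the gradient lines of $P$. Since $\Delta t=0$ and $\nabla t\cdot\nabla\theta_i=0$, equation \eqref{eqP} becomes
\begin{equation}\label{e:normal}
\partial_t^2w+\frac at\,\partial_tw+\mathcal L_tw=0,
\end{equation}
where $\mathcal L_t$ is a second order operator in $\theta$ with coefficients smooth in $(t,\theta)$. As $j(j-1+a)\ne0$ for $j\ge1$, equation \eqref{e:normal} determines all one-sided derivatives $\partial_t^jw(0^\pm,\cdot)$ from the trace. So \emph{continuous solutions to \eqref{eqP} are smooth outside $S(P)$}.

\begin{Lemma}\label{l:compact}
Let $U_k\to P$ be a blow-up sequence as in {\rm(B)}, or a sequence of harmonic polynomials of bounded degree converging to $P\neq0$. Let $w_k$ be continuous solutions for the weights $|U_k|^a$ in $B_1$, with $\int_{B_1}w_k^2|U_k|^a\le C$. Then the $w_k$ are locally uniformly bounded in $B_1$, and a subsequence converges locally uniformly in $B_1\setminus S(P)$ to a continuous solution to \eqref{eqP}.
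\end{Lemma}

\begin{proof}
The bound is Lemma \ref{l:bound}. Near a point of $R(P)$ the sets $Z(U_k)$ are uniformly $C^{1,\beta}$ graphs. The $w_k$ are uniformly Lipschitz on each side by \cite{TTV1}, and continuous across, hence uniformly Lipschitz. Outside $Z(P)$ interior estimates give $C^1$ compactness. So a subsequence converges to a function which is continuous outside $S(P)$ and solves \eqref{eqP} outside $Z(P)$. Its energy is locally finite by the Caccioppoli inequality and Fatou's lemma.
\end{proof}

In this situation $\int_{B_\rho}|w_k-c|^2|U_k|^a$ converges for every $\rho<1$ and $c\in\R$, by dominated convergence.

\subsection{Homogeneous weights}\label{s:hom}
Let $P$ be a homogeneous harmonic polynomial of degree $d\ge1$, and let $p$ be its restriction to $\Sigma=\mathbb S^{n-1}$. For $\psi\in C_c^\infty(\Sigma\setminus Z(P))$ and $\phi=|p|^{-a/2}\psi$, an integration by parts gives
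\begin{equation}\label{e:form}
\int_\Sigma|p|^a|\nabla\phi|^2=\mathfrak q_a(\psi):=\int_\Sigma|\nabla\psi|^2+\frac{a(a-2)}4\,\frac{|\nabla p|^2}{p^2}|\psi|^2-\frac a2\,d(d+n-2)|\psi|^2 .
\end{equation}
This identity also holds for $a=1$, where it yields the Hardy inequality
\begin{equation}\label{e:hardy}
\int_\Sigma\frac{|\nabla p|^2}{p^2}|\psi|^2\le4\int_\Sigma|\nabla\psi|^2 .
\end{equation}
For $a>1$ we have $a(a-2)>-1$. So $\mathfrak q_a$ is a closed nonnegative form on the space
\[
X=H^1_0(\Sigma\setminus Z(P)),
\]
which does not depend on $a$, and the associated operator $T_a$ on $L^2(\Sigma)$ has compact resolvent. Let $\psi_j$ be an orthonormal basis of eigenfunctions, with eigenvalues $\kappa_j\ge0$. Define $\gamma_j\ge0$ and $\phi_j$ by
\begin{equation}\label{e:gamma}
\gamma_j(\gamma_j+n-2+ad)=\kappa_j,\qquad \phi_j=|p|^{-a/2}\psi_j .
\end{equation}
Then $r^{\gamma_j}\phi_j$ is an energy solution to \eqref{eqP}, in general not a continuous one.

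\begin{Lemma}\label{l:expansion}
A continuous solution $w$ to \eqref{eqP} in $B_R$ has an expansion $w=\sum_\gamma w_\gamma$, orthogonal in $L^2(B_\rho,\mu)$ for every $\rho<R$. Here $\gamma$ runs over the distinct values of the $\gamma_j$, each $w_\gamma$ is a continuous solution homogeneous of degree $\gamma$, and $w_0$ is constant.
\end{Lemma}

\begin{proof}
Test the equation with $\eta(r)\phi_j$. We find that $c_j(r)=\int_\Sigma w(r\,\cdot)\phi_j|p|^a$ solves
\[
c_j''+\frac{n-1+ad}{r}\,c_j'=\frac{\kappa_j}{r^2}\,c_j .
\]
It is bounded near $0$, so it is a multiple of $r^{\gamma_j}$. Grouping equal exponents gives the expansion.

Suppose that $w_{\gamma'}$ is a continuous solution for all $\gamma'<\gamma$. The functions $\rho^{-\gamma}\big(w-\sum_{\gamma'<\gamma}w_{\gamma'}\big)(\rho\,\cdot)$ are continuous solutions, and they converge to $w_\gamma$ in $L^2_\loc(\mu)$ as $\rho\to0$. So $w_\gamma$ is a continuous solution too.

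Finally, $w_0$ is constant on each nodal domain and continuous on $\R^n\setminus S(P)$. This set is connected, because $S(P)$ has codimension at least two.
\end{proof}

Let $\gamma(P,a)$ be the minimum of $1$ and the positive degrees of nonzero homogeneous continuous solutions to \eqref{eqP}. If $P$ is a nonzero constant, set $\gamma(P,a)=1$. By Lemma \ref{l:expansion}, or by the classical expansion when $P$ is constant, continuous solutions in $B_1$ satisfy
\begin{equation}\label{e:decay}
\fint_{B_\rho}|w-w_0|^2d\mu\le\rho^{2\gamma(P,a)}\fint_{B_1}|w-w_0|^2d\mu,\qquad0<\rho<1 .
\end{equation}

\begin{Lemma}\label{l:gap}
The infimum of $\gamma(P,a)$ over all nonzero homogeneous harmonic polynomials of degree at most $\overline N_0$ is positive.
\end{Lemma}

\begin{proof}
Otherwise there are normalized polynomials $P_k\to P$, and continuous solutions $w_k$ homogeneous of positive degrees tending to $0$. We may assume $\int_{B_1}w_k^2|P_k|^a=1$, and by orthogonality $\int_{B_1}w_k|P_k|^a=0$. By Lemma \ref{l:compact} and homogeneity, a subsequence converges to a continuous solution of degree $0$ satisfying the same two conditions. By Lemma \ref{l:expansion} it is constant, which is impossible.
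\end{proof}

\section{H\"older estimates}\label{s:holder}

\subsection{Decay of the oscillation}

\begin{Lemma}\label{l:osc}
Let $0<\alpha<\gamma\le1$. There is $\vartheta\in(0,1/4)$, depending only on $\mathcal S_{N_0},a,\alpha,\gamma$, with the following property. Suppose that $(u_k)_{x_k,r_k}\to P$ as in {\rm(B)}, with $P$ homogeneous and $\gamma(P,a)\ge\gamma$. Let $w_k$ be continuous solutions for the weights $|u_k|^a$ in $B_1$. Then, for $k$ large,
\begin{equation}\label{e:osc}
\osc_{D_{\vartheta r_k}(x_k)}w_k\le\vartheta^\alpha\osc_{D_{r_k}(x_k)}w_k .
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that \eqref{e:osc} fails along a subsequence. Rescale $w_k$ to $B_1$ and normalize it to a function $W_k$ with infimum $0$ and supremum $1$. By Lemma \ref{l:compact} we may assume $W_k\to W$, where $0\le W\le1$. Let $W_0$ be the constant term of $W$, which is its mean. By Lemma \ref{l:bound} and \eqref{e:decay},
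\[
\limsup_k\ \osc_{B_\vartheta}W_k\le C\Big(\fint_{B_{2\vartheta}}|W-W_0|^2d\mu\Big)^{1/2}\le C(2\vartheta)^\gamma .
\]
The constant $C$ depends only on $\mathcal S_{N_0}$ and $a$. We get a contradiction if $C(2\vartheta)^\gamma<\vartheta^\alpha$.
\end{proof}

For $\mathcal F\subseteq\mathcal S_{N_0}$, let $\mathcal T(\mathcal F)$ be the set of homogeneous polynomials that arise as limits in (B) with $u_k\in\mathcal F$. The next proof uses the familiar fact that the frequency is almost constant at all but boundedly many scales, as in \cite{CNV}.

\begin{Proposition}\label{p:family}
If $0<\alpha<\gamma:=\inf_{P\in\mathcal T(\mathcal F)}\gamma(P,a)$, then \eqref{e:holder} holds for all $u\in\mathcal F$, with $C=C(\mathcal F,a,\alpha)$.
\end{Proposition}

\begin{proof}
Let $\vartheta$ be given by Lemma \ref{l:osc}. We claim that there is $\delta\in(0,r_0/2)$ such that
\[
\osc_{D_{\vartheta r}(x)}w\le\vartheta^\alpha\osc_{D_r(x)}w
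\]
whenever $u\in\mathcal F$, $x\in\overline{B_{3/4}}$, $r\le\delta$ and $N(x,u,r)-N(x,u,\vartheta r)\le\delta$. Indeed, counterexamples with $\delta\to0$ would have a blow-up limit with constant frequency on $[\vartheta,1]$. This limit belongs to $\mathcal T(\mathcal F)$, contradicting Lemma \ref{l:osc}.

Apply the claim at the radii $r=\vartheta^j\delta$. By (A), its last hypothesis fails for at most $\overline N_0/\delta$ values of $j$. Hence $\osc_{D_r(x)}w\le Cr^\alpha\osc_{D_\delta(x)}w$ for $r\le\delta$. Finally, $\|w\|_{L^\infty(D_\delta(x))}\le C\|w\|_{L^2(B_1,\mu)}$ by Lemma \ref{l:bound} and (A).
\end{proof}

\subsection{Proof of Theorem \ref{t:uniform}}
The first part follows from Lemma \ref{l:gap} and Proposition \ref{p:family} with $\mathcal F=\mathcal S_{N_0}$.

If $u$ vanishes at most to second order in $\overline{B_{3/4}}$, a radius $r_1$ as in the statement exists by (A) and compactness. Let $\mathcal F$ be the family of all $u\in\mathcal S_{N_0}$ which admit this $r_1$. By (B), the elements of $\mathcal T(\mathcal F)$ have degree at most $2$. For them $\gamma(P,a)=1$ by Theorem \ref{t:liouville}, and Proposition \ref{p:family} applies with any $\alpha<1$.\qed

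\subsection{Proof of Theorem \ref{t:generic}}
The function $u$ may have uncountably many tangent polynomials, so we cannot discard all the sets $E(P_x)$. We show that a dense set of points suffices, by a three annulus argument in the spirit of Simon \cite{Sim}.

Let $Z_m$ be the set of points of $B_{1/2}$ where $u$ vanishes to order $m\geq1$. Choose a countable dense subset $Y_m\subset Z_m$ and put
\[
E(u)=\bigcup_m\bigcup_{x\in Y_m}E(P_x).
\]
Outside $Z(u)$ the estimate \eqref{e:pointwise} is classical. So fix $a\notin E(u)$, $x_0\in Z_m$ and $\alpha\in(0,1)$. Increasing $\alpha$ slightly, we may assume that it is none of the exponents $\gamma_j$ of $P_{x_0}$. For a continuous solution $w$ set
\[
\Theta(x,r)=r^{-2\alpha}\inf_{c\in\R}\fint_{D_r(x)}|w-c|^2d\mu .
\]

\emph{Step 1. There is $\rho>0$, independent of $w$, such that for $x\in Z_m\cap B_\rho(x_0)$ and $r\le\rho$,}
\begin{equation}\label{e:three}
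\Theta(x,r/2)\ge\Theta(x,r)\quad\Longrightarrow\quad\Theta(x,r/4)\ge\Theta(x,r/2).
\end{equation}
Suppose that \eqref{e:three} fails for some $w_k$, at points $x_k\to x_0$ of $Z_m$ and radii $r_k\to0$. By \eqref{e:stratum}, $u_{x_k,r_k}\to P_{x_0}$. Rescale $w_k$ to $B_1$, subtract its mean, and normalize so that the rescaled quantity $\Theta(0,1/2)$ equals $1$. By Lemma \ref{l:compact} and Fatou's lemma we obtain a continuous solution $W$ for the weight $|P_{x_0}|^a$ with
\[
\Theta_W(1/2)=1,\qquad\Theta_W(1)\le1,\qquad\Theta_W(1/4)\le1 .
\]
By Lemma \ref{l:expansion}, $\Theta_W(r)=\sum_{\gamma>0}c_\gamma r^{2(\gamma-\alpha)}$, with $c_\gamma\ge0$ not all zero. Thus
\[
\Theta_W(1)+\Theta_W(1/4)-2\Theta_W(1/2)=\sum_{\gamma>0}c_\gamma(1-4^{\alpha-\gamma})^2>0,
\]
a contradiction.

\emph{Step 2. Proof of \eqref{e:pointwise}.}
Let $x\in Y_m\cap B_\rho(x_0)$. Then $\gamma(P_x,a)=1$ by Theorem \ref{t:liouville}. Since $u_{x,r}\to P_x$, Lemma \ref{l:osc} gives $\osc_{D_r(x)}w=O(r^{\alpha'})$ for every $\alpha'<1$. So $\Theta(x,r)\to0$ as $r\to0$.

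If $\Theta(x,r/2)>\Theta(x,r)$ for some $r\le\rho$, then by \eqref{e:three} the sequence $\Theta(x,2^{-j}r)$, $j\ge1$, would be positive and nondecreasing. Hence
\[
\Theta(x,r/2)\le\Theta(x,r)\qquad\text{for all }r\le\rho .
\]
For fixed $r$ both sides are continuous in $x$, so this inequality extends to every $x\in Z_m\cap B_\rho(x_0)$. For such $x$ we get $\Theta(x,2^{-j}\rho)\le\Theta(x,\rho)\le C\|w\|^2_{L^2(B_1,\mu)}$. Lemma \ref{l:bound} now gives \eqref{e:pointwise}, with one constant for all these $x$.

\emph{Step 3. Analytic coefficients in dimension three.}
We claim that all but finitely many $P\in\mathcal T(\{u\})$ are invariant in some direction, and so depend on at most two variables. Theorem \ref{t:liouville} then gives $\gamma(P,a)=1$ on all of $\mathcal T(\{u\})$, for $a$ outside a set with no accumulation point in $(1,\infty)$. Proposition \ref{p:family} concludes the proof.

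First, the points $x\in\overline{B_{3/4}}$ such that $\widehat P_x$ has no invariant direction form a finite set. Indeed, if $x$ is a limit of other points of the same order $m$, then $\widehat P_x$ vanishes to order $m$ at a limiting direction, and is therefore invariant in that direction. So the set is countable. It is also semianalytic and relatively compact in $B_1$, hence finite.

Now fix an integer $M\ge\overline N_0$. Let $Q_{x,r}$ be the Taylor polynomial of degree $M$ of $y\mapsto u(x+ry)$, divided by the Euclidean norm of its coefficients. Let $P\in\mathcal T(\{u\})$ be obtained with centres tending to $x_*$. Then a positive multiple $Q$ of $P(A^{-1/2}(x_*)\,\cdot)$ is a limit of $Q_{x,r}$ as $(x,r)\to(x_*,0)$. The graph of $(x,r)\mapsto Q_{x,r}$ is bounded and subanalytic. By the curve selection lemma (see \cite{BM}) there is a curve $(x(s),r(s))$ such that $x(s)$, $r(s)$ and $Q_{x(s),r(s)}$ are analytic up to $s=0$, where they equal $x_*$, $0$ and $Q$.

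If $|x(s)-x_*|=O(r(s))$, then $Q$ is a multiple of a translate of $\widehat P_{x_*}$. Since $Q$ is homogeneous, $P=P_{x_*}$.

Otherwise $s|x'(s)|/r(s)\to\infty$. Write $Q_{x(s),r(s)}$ as the Taylor polynomial of $v_s(y)=c(s)u(x(s)+r(s)y)$. Then
\[
s\,\partial_sv_s=\frac{sc'}c\,v_s+\frac{sr'}r\,y\cdot\nabla v_s+\frac{sx'}r\cdot\nabla v_s .
\]
The factors $sc'/c$ and $sr'/r$ are bounded, since $c^{-2}$ and $r$ are analytic. So the Taylor polynomials of degree $M-1$ of all terms but the last stay bounded. Dividing by $s|x'|/r$, we get $e\cdot\nabla Q=0$ for $e=\lim_{s\to0}x'/|x'|$. This proves the claim.\qed

\section{Liouville theorems}\label{s:liouville}

Let $P$ be as in Section \ref{s:hom}. For $\gamma\ge0$, let $E_\gamma(P)$ be the set of $a>1$ for which \eqref{eqP} has a homogeneous continuous solution of degree at most $\gamma$ which is not a polynomial. Put $E(P)=\bigcup_\gamma E_\gamma(P)$. We use the following result of Murdoch \cite{Mur}, in the form stated in \cite[Section 5.2]{TTV2}.

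\begin{Lemma}[Murdoch]\label{l:murdoch}
A polynomial which vanishes on the real zero set of a nonzero real harmonic polynomial $P$ is divisible by $P$.
\end{Lemma}

\subsection{Analytic dependence on the exponent}

\begin{Proposition}\label{p:discrete}
The set $E_\gamma(P)$ has no accumulation point in $(1,\infty)$.
\end{Proposition}

\begin{proof}
In this proof functions may be complex valued.

\emph{Step 1. The eigenfunctions are analytic in $a$.}
By \eqref{e:form} and \eqref{e:hardy}, $\mathfrak q_a$ is a polynomial in $a$ with values in the bounded forms on $X$. It is closed and sectorial on $X$ for $a$ in a complex neighbourhood of $(1,\infty)$. So $T_a$ is a self-adjoint holomorphic family of type (B) with compact resolvent.

By the Rellich--Kato theorem \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Kato}, there are functions $\kappa_j(a)$ and $\psi_j(a)$, analytic on the whole interval $(1,\infty)$, which for each $a$ give all the eigenvalues and an orthonormal basis of eigenfunctions. The $\psi_j$ are analytic with values in $X$, because $(T_a+1)^{-1}$ is analytic as a map from $L^2(\Sigma)$ to $X$. The exponents $\gamma_j(a)$ of \eqref{e:gamma} are analytic too. Set
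\[
w_{j,a}=r^{\gamma_j(a)}|p|^{-a/2}\psi_j(a)=|P|^{-a/2}\Psi_{j,a},\qquad\Psi_{j,a}=r^{\gamma_j(a)+ad/2}\psi_j(a).
\]
By analytic continuation, $w_{j,a}$ solves \eqref{eqP} outside $Z(P)$ also for complex $a$ close to $(1,\infty)$.

\emph{Step 2. Their traces are analytic in $a$.}
This requires an argument, since the factor $|P|^{-a/2}$ is singular. Fix $j$ and $a_0>1$, and let $s_0=3a_0/4$. Let $a$ range in a small complex disc around $a_0$ on which $\operatorname{Re}a>\max\{1,s_0\}$ and $\operatorname{Re}a\le2s_0$. All constants below are uniform in this disc.

We work in coordinates $(t,\theta)$ as in \eqref{e:normal}, away from the origin, on the side $0<t\le t_0\le1$. We drop the indices $j,a$. For smooth $\chi(\theta)$ supported in a fixed compact set let
\[
m_\chi(t)=\int w(t,\theta)\chi(\theta)\,d\theta .
\]
By \eqref{e:normal},
\begin{equation}\label{e:m}
(t^am_\chi')'=-t^a\int w(t,\theta)\,\mathcal L_t^*\chi\,d\theta .
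\end{equation}
The functions $\partial_t\Psi$ and $\Psi/t$ are in $L^2$, the second by \eqref{e:hardy}. Hence
\[
t^am_\chi'=t^{a/2}\int\Big(\partial_t\Psi-\frac a2\,\frac\Psi t\Big)\chi\,d\theta
\]
is $t^{a/2}$ times a function in $L^2(0,t_0)$. As $\operatorname{Re}a>1$, it tends to zero along a sequence $t\to0$.

Suppose that, for some integer $k$ and some $s\in[0,s_0]$,
\begin{equation}\label{e:boot}
|m_\chi(t)|\le C\|\chi\|_{C^k}\,t^{-s}\qquad\text{for all }\chi\text{ and }t .
\end{equation}
This is true for $k=0$ and $s=s_0$, because $\Psi(t,\cdot)$ is bounded in $L^2$. Integrating \eqref{e:m} from $0$, we find
\[
|m_\chi'(t)|\le C\|\chi\|_{C^{k+2}}\,t^{1-s}.
\]
So \eqref{e:boot} holds with $k+2$ and $\max\{s-1,0\}$ in place of $k$ and $s$. After finitely many repetitions, $|m_\chi'(t)|\le C_\chi t$. Thus $m_\chi(0^+)$ is a uniform limit of holomorphic functions of $a$. The same is true of $m_\chi(0^-)$. Therefore the jump
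\[
J_{\chi,j}(a)=m_\chi(0^+)-m_\chi(0^-)
\]
is analytic on $(1,\infty)$. For real $a$ the functions $w_{j,a}$ are smooth up to $R(P)$ from each side. So a finite combination $\sum c_jw_{j,a}$ is a continuous solution if and only if $\sum c_jJ_{\chi,j}(a)=0$ for all coordinate patches and all $\chi$. (If $d=1$ the origin is a point of $R(P)$, and there the two traces agree by continuity.)

\emph{Step 3. Outside a discrete set, continuous solutions lie in analytic families.}
Fix a compact interval $I\subset(1,\infty)$. Given $a_0$ and a number $\kappa$ which is not an eigenvalue of $T_{a_0}$, the finite set of indices with $\kappa_j(a)<\kappa$ is the same for all $a$ near $a_0$. Hence only finitely many indices satisfy $\gamma_j(a)\le\gamma$ for some $a\in I$. Divide them into classes, putting two indices together when the functions $\gamma_j$ are identical. Except at finitely many points of $I$, different classes have different exponents.

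Consider one class, say $\{1,\dots,K\}$, and the matrix $J(a)=(J_{\chi,j}(a))$, which has $K$ columns. Let $\varrho$ be its maximal rank on $(1,\infty)$, and let $M(a)\not\equiv0$ be a minor of size $\varrho$, with $M=1$ if $\varrho=0$. All minors of size $\varrho+1$ vanish identically. So Cramer's rule gives $K-\varrho$ analytic vectors $c(a)$ which lie in $\ker J(a)$ for every $a>1$, and which span it whenever $M(a)\neq0$. The function $M$ has finitely many zeros in $I$.

By Lemma \ref{l:expansion} we conclude the following. For all but finitely many $a\in I$, every homogeneous continuous solution of degree at most $\gamma$ is a linear combination of members of families
\begin{equation}\label{e:family}
w_a=r^{g(a)}|p|^{-a/2}\psi(a),\qquad a\in(1,\infty),
\end{equation}
where $g(a)\ge0$ and $\psi(a)\in X$ are analytic, and $w_a$ is a continuous solution \emph{for every} $a>1$. It remains to show that every such family consists of polynomials.

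\emph{Step 4. Expansion at $a=2$.}
Dividing by a power of $a-2$, we may assume $\psi(2)\ne0$. For real $a$, the function $w_a$ is locally bounded and smooth outside $S(P)$, where it satisfies $P\Delta w_a+a\nabla P\cdot\nabla w_a=0$. Since $P$ is harmonic, this reads
\begin{equation}\label{e:key}
\Delta(Pw_a)=-(a-2)\dv(w_a\nabla P).
\end{equation}
Locally, $|Pw_a|\le C\operatorname{dist}(\cdot,S(P))^2$ and $|w_a\nabla P|\le C\operatorname{dist}(\cdot,S(P))$, and $S(P)$ has measure zero. Cutting off an $\eps$-neighbourhood of $S(P)$, we see that \eqref{e:key} holds in $\mathcal D'(\R^n)$.

On the unit sphere,
\[
Pw_a=\operatorname{sign}(p)\,|p|^{1-a/2}\,\psi(a),\qquad w_a\nabla P=\operatorname{sign}(p)\,|p|^{1-a/2}\,\frac{\nabla P}{p}\,\psi(a).
\]
Small negative powers of $|p|$ are integrable, so $|p|^{1-a/2}$ is holomorphic near $a=2$ with values in $L^2(\Sigma)$. By \eqref{e:hardy}, the same is true of $\psi(a)\nabla P/p$. Hence $Pw_a$ and $w_a\nabla P$ are holomorphic near $a=2$ with values in $L^1_\loc(\R^n)$, and their norms in $L^1(B_R)$ are bounded by a fixed power of $R$ for $R\geq2$.

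Write $w_a=\sum_{k\ge0}(a-2)^kv_k$ outside $Z(P)$, and put $v_{-1}=0$. Then $Pv_k$ and $v_k\nabla P$ are locally integrable and tempered, and \eqref{e:key} gives
\[
\Delta(Pv_k)=-\dv(v_{k-1}\nabla P)\qquad\text{in }\mathcal D'(\R^n).
\]
Suppose that $v_{k-1}$ is a polynomial. Then $F=Pv_k$ is a tempered distribution with polynomial Laplacian, so it is a polynomial. As $F\,\nabla P/P=v_k\nabla P$ is locally integrable, $F$ vanishes on $R(P)$, which is dense in $Z(P)$. By Lemma \ref{l:murdoch}, $v_k$ is a polynomial. So, by induction, all the $v_k$ are polynomials.

Let $v_k^{i}$ be the homogeneous part of degree $i$ of $v_k$. Euler's identity $x\cdot\nabla w_a=g(a)w_a$ gives, as formal power series in $a-2$,
\[
\big(i-g(a)\big)\sum_{k\ge0}(a-2)^kv_k^{i}=0\qquad\text{for every }i .
\]
Choose $\ell$ with $v_0^\ell\ne0$. Then $g\equiv\ell$, and every $v_k$ is homogeneous of degree $\ell$. So, for $a$ near $2$, $w_a$ lies in the finite dimensional space of homogeneous polynomials of degree $\ell$. The map $a\mapsto w_a\in L^2_\loc(\R^n\setminus Z(P))$ is analytic on $(1,\infty)$. Hence $w_a$ lies in that space for every $a>1$.
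\end{proof}

\subsection{Quadratic cones}

\begin{Proposition}\label{p:quadric}
If $\deg P\le2$, or if $P$ depends on two variables only, then $E(P)=\emptyset$.
\end{Proposition}

For nondegenerate quadrics we separate variables in sphero-conal coordinates. This is classical, and goes back to Lam\'e, Heine and Stieltjes; see \cite{Vol} for weights on the coordinate hyperplanes, and \cite{Gre} for harmonic functions vanishing on quadratic cones. The point here is that the weight adds one singular point to the separated equation, and that continuity across the cone makes the separated solution holomorphic there.

\begin{proof}
\emph{Step 1. Invariant directions.}
Let $P=P(x')$, with $x'\in\R^{n-1}$, and suppose that all homogeneous continuous solutions in $\R^{n-1}$ are polynomials. Let $w$ be a homogeneous continuous solution in $\R^n$ of degree $\gamma$. Its difference quotients in $x_n$ converge in $L^2_\loc(\mu)$, so $\partial_nw$ is a continuous solution, and so are the higher derivatives $\partial_n^jw$. They are locally bounded, hence zero for $j>\gamma$. Thus $w$ is a polynomial in $x_n$. Its leading term is $x_n^Jh(x')$, where $h$ is a homogeneous polynomial solution, say of degree $k$. We have
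\[
\Big(\Delta+a\frac{\nabla P}P\cdot\nabla\Big)\big(|x'|^{2i}h\big)=2i\,(2i+2k+ad+n-3)\,|x'|^{2i-2}h,
\]
and the coefficient is positive for $i\ge1$. So there is a polynomial solution $\sum_ic_i|x'|^{2i}x_n^{J-2i}h$ with $c_0=1$. Subtracting it and arguing by induction on $J$, we see that $w$ is a polynomial.

After a rotation we may therefore assume that $P$ has no invariant direction. In one variable, the continuous solutions are the constants.

\emph{Step 2. Two variables.}
This case is contained in \cite{TTV3}; here is a direct argument. We may take $P=r^d\sin d\varphi$. On each nodal sector, the angular part of a solution of degree $\gamma$ solves Gegenbauer's equation in the variable $\cos d\varphi$. Since it is bounded, $\gamma=jd$ for an integer $j$, and it is a multiple of $C_j^{a/2}(\cos d\varphi)$. As $C_j^{a/2}(\pm1)\neq0$, continuity forces the same multiple on all sectors. Finally, $r^{jd}C_j^{a/2}(\cos d\varphi)$ is a polynomial.

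\emph{Step 3. Coordinates for a nondegenerate quadric.}
Write
\[
P=\sum_{i=1}^m\frac{y_i}{e_i},\qquad y_i=|X_i|^2,\quad X_i\in\R^{n_i},\qquad e_1<\dots<e_m,\quad e_i\neq0 .
\]
Harmonicity gives $e_1<0<e_m$. The continuous solutions of degree $\gamma\ge0$ form a finite dimensional space of functions which are smooth outside the origin. This space is invariant under $\prod O(n_i)$. So it is spanned by functions $H\,W(y)$, where $H=\prod H_i(X_i)$ and $H_i$ is a homogeneous harmonic polynomial of degree $k_i$. By Whitney's theorem on smooth even functions \cite{Whi}, $W$ is smooth on the closed orthant minus the origin.

Fix $H$ and put
\[
\nu_i=k_i+\frac{n_i}2,\quad\nu=\sum_i\nu_i,\quad b=\sum_i\frac{k_i}{2e_i},\quad\sigma=\frac12\Big(\gamma-\sum_ik_i\Big),\quad s=\sum_iy_i .
\]
Then $W=s^\sigma\Phi$, with $\Phi$ smooth on the closed simplex $\{s=1\}$, and \eqref{eqP} becomes
\begin{equation}\label{e:W}
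\sum_i\big(y_i\partial_i^2+\nu_i\partial_i\big)W+\frac aP\Big(\sum_i\frac{y_i}{e_i}\,\partial_i+b\Big)W=0 .
\end{equation}
Let $\mathcal W$ be the finite dimensional space of all such $\Phi$.

Define coordinates $z_l\in[e_l,e_{l+1}]$, $1\le l\le m-1$, by
\[
\sum_i\frac{y_i}{z-e_i}=s\,\frac{G(z)}{\Pi(z)},\qquad\Pi(z)=\prod_i(z-e_i),\qquad G(z)=\prod_l(z-z_l).
\]
The elementary symmetric functions of the $z_l$ are affine coordinates on the simplex. Moreover, $P=-sG(0)/\Pi(0)$ and $y_i=sG(e_i)/\Pi'(e_i)$. Differentiating the defining identity gives
\[
\partial_iz_l=-\frac{\Pi(z_l)}{s\,G'(z_l)(z_l-e_i)},\qquad
\sum_iy_i\,\partial_iz_l\,\partial_iz_k=-\delta_{lk}\frac{\Pi(z_l)}{s\,G'(z_l)},\qquad\sum_iy_i\partial_iz_l=0 .
\]
The operator in \eqref{e:W} is symmetric for the measure $|P|^a\prod y_i^{\nu_i-1}dy$. Up to a constant, this measure is $s^{a+\nu-1}ds\,d\tau$, where
\[
d\tau=\prod_{l<k}|z_l-z_k|\prod_l\omega(z_l)\,dz_l,\qquad\omega(z)=|z|^a\prod_i|z-e_i|^{\nu_i-1}.
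\]
By partial fractions, $1/P=s^{-1}\Pi(0)\sum_l1/(z_lG'(z_l))$. Thus \eqref{e:W} is equivalent to
\begin{equation}\label{e:Phi}
\sum_l\frac{\mathcal D_l\Phi}{G'(z_l)}=\sigma(\sigma+a+\nu-1)\,\Phi,
\end{equation}
where $\mathcal D_l$ is the following operator, acting in the variable $z_l$:
\[
\mathcal D=\frac1\omega\,\partial_z(\omega\Pi\,\partial_z)-\frac{ab\,\Pi(0)}z=\Pi(z)\Big[\partial_z^2+\Big(\frac az+\sum_i\frac{\nu_i}{z-e_i}\Big)\partial_z\Big]-\frac{ab\,\Pi(0)}z .
\]

\emph{Step 4. Commuting operators.}
Define $V_0,\dots,V_{m-2}$ by Lagrange interpolation:
\[
\sum_jz^jV_j=\sum_l\frac{G(z)}{(z-z_l)G'(z_l)}\,\mathcal D_l,\qquad\text{so that}\qquad\mathcal D_l=\sum_jz_l^jV_j .
\]
The left hand side of \eqref{e:Phi} is $V_{m-2}\Phi$. For $l\ne k$, the relation $[\mathcal D_l,\mathcal D_k]=0$ reads $\sum_{i,j}z_l^iz_k^j[V_i,V_j]=0$. For $l=k$ this identity holds by antisymmetry. The Vandermonde matrix is invertible, so the $V_j$ commute.

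We claim that they preserve $\mathcal W$. The operator $G(0)V_j$ maps symmetric polynomials in the $z_l$ to symmetric polynomials. So it has polynomial coefficients on the simplex, and $G(0)V_j\Phi$ is smooth for $\Phi\in\mathcal W$. In the interior of the simplex, the residue of $V_j\Phi$ along $\{z_l=0\}$ is a multiple of $(\partial_{z_l}-b)\Phi$. This vanishes there, since $V_{m-2}\Phi$ is bounded by \eqref{e:Phi}. The hyperplane $\{G(0)=0\}$ contains no vertex, so it is transversal to all faces. Hence $V_j\Phi$ is smooth on the closed simplex. It solves \eqref{e:Phi} by commutativity, and the claim follows.

Each $V_j$ is symmetric on $\mathcal W$ for the measure $d\tau$. Indeed, the coefficient of $\mathcal D_l$ in $V_j$, multiplied by the Vandermonde factor, does not depend on $z_l$, and $\omega\Pi$ vanishes at $0$ and at the $e_i$. So $\mathcal W$ has a basis of joint eigenfunctions. Each of them satisfies
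\[
\mathcal D_l\Phi=v(z_l)\Phi\qquad\text{for every }l,
\]
for one polynomial $v(z)=\sigma(\sigma+a+\nu-1)z^{m-2}+\text{lower order terms}$.

\emph{Step 5. The separated equation.}
The equation $\mathcal Df=vf$ is Fuchsian. Its exponents are $0$ and $1-\nu_i\le1/2$ at $e_i$, and $0$ and $1-a<0$ at the origin. At each of these points there is a holomorphic solution with value $1$. Every solution which is smooth up to that point from one side is a multiple of it.

Now $\Phi$ is smooth in $z_l$ on all of $[e_l,e_{l+1}]$, including $z_l=0$. Hence $\Phi=\prod_lf_l(z_l)$, with $f_l$ holomorphic near $[e_l,e_{l+1}]$. Moreover $f_l$ and $f_{l+1}$ are proportional near $e_{l+1}$. So, up to constants, the $f_l$ are restrictions of one solution $f$, holomorphic near $[e_1,e_m]$. This segment contains all the finite singular points, so $f$ is entire. As $\infty$ is a regular singular point, $f$ is a polynomial, say of degree $q$.

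Comparing leading coefficients gives $q(q+a+\nu-1)=\sigma(\sigma+a+\nu-1)$. The root $\sigma=1-q-a-\nu$ would give $\gamma<0$, so $\sigma=q$. The product $\prod_lf(z_l)$ is a polynomial of degree at most $q$ in the elementary symmetric functions. Therefore $W=s^q\Phi$ is a polynomial in $y$, and $H\,W$ is a polynomial in $x$.
\end{proof}

\subsection{Proof of Theorem \ref{t:liouville}}
By Propositions \ref{p:discrete} and \ref{p:quadric}, the set $E(P)$ is countable, and it is empty in the cases listed.

Let $w$ be as in (i), and expand it as in Lemma \ref{l:expansion}. By orthogonality on large balls, the terms of degree greater than $\gamma$ vanish. If $a\notin E_\gamma(P)$, the remaining terms are polynomials. This proves (i), and also the assertion about fixed $\gamma$.

Let $w$ be as in (ii), with $a\notin E(P)$. Then $w=\sum_\ell w_\ell$, where $w_\ell$ is a homogeneous polynomial of degree $\ell$. By orthogonality, Lemma \ref{l:bound} and homogeneity, $\|w_\ell\|_{L^\infty(B_1)}\le C_\rho\,\rho^{-\ell}$ for every $\rho<R$. On Euclidean space, a homogeneous polynomial and its symmetric multilinear form have the same norm. Hence
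\[
|w_\ell(x+iy)|\le(|x|+|y|)^\ell\,\|w_\ell\|_{L^\infty(B_1)} .
\]
So the series converges locally uniformly in $\{x+iy:|x|+|y|<R\}$, and $w$ is real analytic in $B_R$.\qed

\end{document}
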